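\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{{\mathbb Z}}
\renewcommand{\S}{{\mathbb S}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\const}{\mathrm{const}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{definition}[lemma]{Definition}

\begin{document}

\title[A direct construction of Fuchsian DPW potentials]{A direct construction of the Fuchsian DPW potentials for Lawson surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Lawson surface $\xi_{1,g}$ is generated by the least area disc spanning a geodesic $4$-gon $\Gamma_t\subset\S^3$ with $t=\tfrac1{2g+2}$. L.~Heller and S.~Heller proved that for every $t\in(0,\tfrac14]$ this disc has a symmetric Fuchsian DPW potential, which is defined beyond the unit circle in the spectral plane and is real analytic in $t$. We give a simpler, self-contained proof. The potential is obtained by solving one linear $\dbar$-equation. This equation is solvable because a certain compact operator has spectral radius less than one, which follows from the maximum principle and a Fourier series on the Clifford torus. Neither moduli spaces of parabolic bundles nor earlier constructions of potentials are used.
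\end{abstract}

\maketitle

\section*{Introduction}

Lawson's minimal surfaces $\xi_{1,g}\subset\S^3$ \cite{Lawson} are assembled by Schwarz reflection from a single disc. The disc solves the Plateau problem for a geodesic $4$-gon $\Gamma_t$ with angles $\tfrac\pi2$ and $2\pi t$, where $t=\tfrac1{2g+2}$. The construction gives the genus and the symmetries of the surface, but no parametrization.

Integrable systems offer a way to find one. A conformal minimal immersion into $\S^3$ is equivalent to a family of flat connections which depends on a spectral parameter $\lambda\in\C^*$ and is unitary for $|\lambda|=1$ \cite{Hitchin,Bobenko}. The method of Dorfmeister, Pedit and Wu \cite{DPW} recovers this family from a holomorphic $1$-form, the DPW potential. Potentials always exist locally. The difficulty is to find one which has a simple global form on the surface and no poles in $0<|\lambda|\leq1$.

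For the Lawson family such data were first obtained by perturbation, near the Clifford torus $t=\tfrac14$ by Heller, Heller and Schmitt \cite{HHS}, and near $t=0$ by Heller, Heller and Traizet \cite{HHT,HHT2}. Potentials for more general symmetric surfaces and small $|\lambda|$ are due to Manca \cite{Manca} and to Bobenko, Heller and Schmitt \cite{BHS}. Heller and Heller \cite[Theorem 3]{HH} then showed that a Fuchsian potential on the $4$-punctured sphere exists on the whole punctured unit disc for all $t\in(0,\tfrac14]$, and that it is real analytic in $t$. This result is used in their recent proof that the Lawson surfaces are not algebraic \cite{HH26}. For $g\geq3$, Charlton, Heller, Heller and Traizet \cite{CHHT} gave a second construction, by a quantitative implicit function theorem which requires the evaluation of many iterated integrals.

The proof in \cite{HH} is the only one we know that covers the whole interval. It glues local potentials to a family of logarithmic connections and follows this family through the moduli space, starting from the results of \cite{HHS,HHT2}. It uses the Mehta--Seshadri theorem, explicit coordinates near the line of unstable connections, and a separate argument on an orbifold quotient at the reducible connections.

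This paper proves the same theorem, Theorem \ref{thm:main} below, without these tools. We keep one idea of \cite{HH}: as $t$ varies, the bad values of $\lambda$ cannot cross the unit circle. What we add is that these values are the reciprocals of the non-zero eigenvalues of a compact operator. Its spectral radius is automatically continuous in $t$. It is at most $\tfrac12$ for the Clifford torus, and it never equals $1$ by the maximum principle. So it is always less than $1$. A single linear equation then yields a global holomorphic frame, which is symmetric and analytic in $(t,\lambda)$ by construction, and the potential is the connection form in this frame. Irrational angles and reducible connections need no special treatment. The argument also shows that the potential of $\xi_{1,g}$ has no pole in $0<|\lambda|\leq\sqrt{(g+1)/2}$.

The input is the real analytic dependence of the induced metric on $t$, including its behaviour at the corners. We prove this in Section \ref{sec:plateau}, by continuing the solution of the Gauss equation from the Clifford torus. Section \ref{sec:family} contains the spectral estimate, and Section \ref{sec:potential} constructs the potential. Apart from textbook analysis and surface theory, we use only the classical solution of the Plateau problem.

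\section{The Plateau solutions}\label{sec:plateau}

For $t\in(0,\tfrac14]$ let $\Gamma_t=P_1Q_1P_2Q_2$ be the geodesic $4$-gon in $\S^3\subset\C^2=\R^4$ with vertices
\[P_{1,2}=(e^{\mp i\pi/4},0),\qquad Q_{1,2}=(0,e^{\mp i\pi t}).\]
This is the polygon of \cite{HH}, rotated into a symmetric position. Its edges have length $\tfrac\pi2$, and its angles are $2\pi t$ at $P_j$ and $\tfrac\pi2$ at $Q_j$. These data fix the Gram matrix of the vertices, so they determine $\Gamma_t$ up to isometry. The convex hull of $\Gamma_t$ is the tetrahedron
\[\mathcal T_t=\{x\in\S^3\mid x_1\pm x_2\geq0,\ \ x_3\tan(\pi t)\pm x_4\geq0\},\]
which lies in the open hemisphere $\mathcal H=\{x_1+x_3>0\}$.

We use the following theorem of Morrey \cite{Morrey} and Gulliver \cite{Gulliver}. \emph{Among the continuous $W^{1,2}$ maps from the closed disc to $\S^3$ whose boundary values parametrize $\Gamma_t$ monotonically, there is one of least energy. Every such minimizer has least area, and is a real analytic conformal minimal immersion of the open disc.} The minimizers are called Plateau solutions.

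The least area $a(t)$ is continuous in $t$, because $\Gamma_t$ moves by a smooth isotopy of $\S^3$. The two faces $P_jQ_1Q_2$ of $\mathcal T_t$ form a disc of area $4\pi t$ with boundary $\Gamma_t$. Rounding off its crease gives
\begin{equation}\label{eq:area}
a(t)<4\pi t.
\end{equation}

\subsection{Uniqueness}
A \emph{spanning disc} is a continuous map $f$ from the closed disc to $\mathcal H$ which parametrizes $\Gamma_t$ monotonically on the boundary and is a conformal minimal immersion in the interior. We write $N$ for its unit normal. Let $R_\theta$ be the rotation of the $(x_1,x_3)$-plane, with Killing field $K(x)=(-x_3,0,x_1,0)$. The idea of sliding discs along $K$ is taken from Kapouleas and Wiygul \cite{KW}, who treat $t=\tfrac1{2g+2}$.

\begin{lemma}\label{lem:unique}
Every Plateau solution is a spanning disc. All spanning discs have the same image, lie in $\mathcal T_t$, and are injective in the interior. The Jacobi field $\phi_0=\langle K(f),N\rangle$ of a spanning disc has no zeros in the interior, nor on an open edge across which $f$ extends as an immersion.
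\end{lemma}

\begin{proof}
Let $l_0=x_1+x_3$. Given a Plateau solution $f$, reflect its part in $\{l_0<0\}$ to the other side. The result is a Plateau solution which agrees with $f$ near the boundary, hence everywhere by analyticity. So $l_0(f)\geq0$. As $\Delta f=-|df|^2f$, the function $l_0(f)$ is superharmonic and therefore positive.

Let $f$ be a spanning disc and $l$ one of the four linear forms defining $\mathcal T_t$. The quotient $\sigma=l(f)/l_0(f)$ solves $\operatorname{div}(l_0(f)^2\nabla\sigma)=0$. By the maximum principle $f$ maps the open disc into the interior of $\mathcal T_t$.

The orbits of $R_\theta$ are the fibres of $\pr(x)=(x_2,x_4)$, and $\pr(\mathcal T_t)$ is the solid ellipse
\[E=\{2x_2^2+x_4^2/\sin^2(\pi t)\leq1\}.\]
Each orbit over $\partial E$ meets $\mathcal T_t$ in exactly one point, and these points form $\Gamma_t$. In particular $\pr\circ f$ has degree one and maps onto $E$.

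Let $\tilde f$ be a second spanning disc, possibly equal to $f$. Suppose that $R_\theta f$ meets $\tilde f$ for some $\theta\in(0,\pi]$, and take the largest such $\theta$. Then $\theta\leq\tfrac\pi2$, as $x_1,x_3\geq0$ on $\mathcal T_t$. By the previous paragraph all common points are interior points of both discs. Two minimal sheets through a point either cross or coincide near it, and a crossing would persist for larger $\theta$. So the set of points which $R_\theta f$ maps into the image of $\tilde f$ is open and closed. It is non-empty and misses the boundary, which is absurd. Exchanging $f$ and $\tilde f$, we see that $R_\theta f$ misses $\tilde f$ unless $R_\theta$ is the identity. Since both discs meet every orbit over $E$, their images agree.

The zeros of $\phi_0$ are the critical points of $\pr\circ f$, so $\phi_0\not\equiv0$ by Sard's theorem. Near an interior zero $\phi_0$ would take both signs, by the maximum principle. Locally $R_\theta f$ is a normal graph over $f$ of height $\theta\phi_0+O(\theta^2)$, so it would meet $f$ for small $\theta>0$. Hence there is no interior zero. Thus $\pr\circ f$ is a proper local diffeomorphism from the open disc to the interior of $E$, and so it is injective.

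Along an open edge one form $l=x_1\pm x_2$ and one form $l'=x_3\tan(\pi t)\pm x_4$ vanish. Both are non-negative on the inner conormal, so $ll'\geq0$ on the tangent plane of $f$. But $l(K)l'(K)=-x_1x_3\tan(\pi t)<0$, so $K$ is not tangent to $f$.
\end{proof}

We may therefore speak of \emph{the} Plateau solution $f_t$, up to parametrization.

\subsection{The Gauss equation}
Let $w$ be the coordinate on $\C$ and $\Lambda=\Z+i\Z$. Call a function \emph{symmetric} if it is invariant under all isometries of $\C$ which preserve $\Lambda$. Let $G$ be the Green function of $\C/\Lambda$, with $\Delta G=2\pi(\delta_0-1)$ and mean zero. It is symmetric and bounded above, and $G-\log|w|$ is smooth near $0$.

We look for a constant $c>0$ and a symmetric real function $v\in W^{2,p}(\C/\Lambda)$, for some $p>1$, such that $u=v-(1-4t)G$ satisfies
\begin{equation}\label{eq:gauss}
\Delta v+e^{2u}-c^2e^{-2u}+2\pi(1-4t)=0,\qquad \int_0^{(1+i)/2}e^u\,|dw|=\frac\pi2 .
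\end{equation}
The integral is taken along the straight segment.

Consider a solution with $t\in(0,\tfrac14]$. Off $\Lambda$ the function $u$ is smooth and satisfies the Gauss equation $\Delta u+e^{2u}-c^2e^{-2u}=0$. So there is a minimal immersion $f$ of the universal cover of $\C\setminus\Lambda$ into $\S^3$, unique up to isometry, with fundamental forms
\begin{equation}\label{eq:forms}
I=e^{2u}|dw|^2,\qquad II=c\operatorname{Re}(dw^2).
\end{equation}
Near $0$ the function $v$ is H\"older continuous and $\Delta v=O(|w|^{8t-2})$. With the interior gradient estimate on discs of radius $|w|/2$ we obtain, for some $\kappa>0$,
\begin{equation}\label{eq:corner}
e^u=O(|w|^{4t-1}),\qquad e^{-u}=O(1),\qquad |dv|=O(|w|^{\kappa-1}).
\end{equation}
In particular $f$ extends continuously to the closed square $S$ with vertices $0,\tfrac{1-i}2,1,\tfrac{1+i}2$. Note that $S$ and $iS$ tile $\C/\Lambda$.

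By symmetry the edges of $S$ are geodesics of $I$, all of length $\tfrac\pi2$. They are also asymptotic lines, so $f$ maps them to great circle arcs. The angles at $\tfrac{1\pm i}2$ are $\tfrac\pi2$ by conformality. To find the angle at $0$, write $w=\varrho e^{i\theta}$ and let $e_\varrho,e_\theta$ be the unit vectors along $f_\varrho,f_\theta$. The structure equations give
\[\partial_\theta(e_\varrho+ie_\theta)=-i(1+\varrho u_\varrho)(e_\varrho+ie_\theta)+O(\varrho e^u+\varrho e^{-u}).\]
By \eqref{eq:corner}, $1+\varrho u_\varrho\to4t$ and the error tends to zero as $\varrho\to0$. So the angle is $4t\cdot\tfrac\pi2=2\pi t$, and the same holds at $1$. We can therefore normalize $f$ by a unique isometry so that it maps $\partial S$ onto $\Gamma_t$ and the listed vertices to $P_1,Q_1,P_2,Q_2$.

Call the solution \emph{admissible} if $f(S)\subset\mathcal H$. Then $f|_S$ parametrizes $f_t$ by Lemma \ref{lem:unique}, and
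\begin{equation}\label{eq:mass}
\int_{\C/\Lambda}e^{2u}=2a(t).
\end{equation}
By elliptic regularity and the first bound in \eqref{eq:corner}, $f|_S\in C^0(S)$ depends continuously on the solution $(t,v,c)$. Moreover, $f(S)\subset\mathcal H$ is equivalent to $f(S)\subset\mathcal T_t$. So admissibility is an open and closed condition on solutions.

For $t=\tfrac14$ we have the \emph{Clifford solution} $e^{2u}=c=\pi^2/2$. It is admissible, because in the coordinates $\xi+i\zeta=\tfrac\pi2(1+i)w$, with $\xi,\zeta\in[0,\tfrac\pi2]$,
\[f=\cos\xi\cos\zeta\,P_1+\sin\xi\cos\zeta\,Q_1+\sin\xi\sin\zeta\,P_2+\cos\xi\sin\zeta\,Q_2 .\]

\subsection{Continuation in the angle}
Fix $t_0\in(0,\tfrac14)$. By \eqref{eq:area} we can choose $p>1$ such that
\begin{equation}\label{eq:p}
p\max_{t\in[t_0,1/4]}\bigl(1-4t+a(t)/\pi\bigr)<1 .
\end{equation}
Let $\mathcal M$ be the set of admissible solutions $(t,v,c)$ with $t\in[t_0,\tfrac14]$. The next proof uses Jensen's inequality in the manner of Brezis and Merle \cite{BM}.

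\begin{lemma}\label{lem:compact}
$\mathcal M$ is a compact subset of $\R\times W^{2,p}\times(0,\infty)$.
\end{lemma}

\begin{proof}
On $\C/\Lambda$ we have $\Delta u=\mu_--\mu_+$ with the positive measures
\[\mu_+=e^{2u}+2\pi(1-4t)\delta_0,\qquad \mu_-=c^2e^{-2u}.\]
Both have mass $M=2a(t)+2\pi(1-4t)$. Let $u_0$ be the common mean of $u$ and $v$. Then $2(u-u_0)=\tfrac1\pi G*(\mu_--\mu_+)$, and so $\pm2(u-u_0)\leq\const-\tfrac1\pi G*\mu_\pm$. Jensen's inequality for $\mu_\pm/M$ gives
\[\int e^{\pm2p(u-u_0)}\leq\const\int e^{-pMG/\pi}.\]
The right side is bounded on $\mathcal M$, since $\max pM/\pi<2$ by \eqref{eq:p}. Also $\int e^{\pm2(u-u_0)}\geq1$, so $e^{2u_0}$ and $c^2e^{-2u_0}$ are at most $M$. Hence $\Delta v$ is bounded in $L^p$ and $v-u_0$ is bounded in $W^{2,p}$. The length condition in \eqref{eq:gauss} now bounds $|u_0|$, and then $c$ is bounded as well.

Thus every sequence in $\mathcal M$ has a subsequence along which $t$ and $c$ converge and $v$ converges uniformly. By \eqref{eq:gauss}, $v$ converges in $W^{2,p}$. Integrating the first equation shows that the limit has $c\neq0$. It is admissible because admissibility is closed.
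\end{proof}

As in \cite[Theorem 1]{HH}, where the idea is attributed to R.~Sch\"atzle, the implicit function theorem applies because the disc is strictly stable.

\begin{lemma}\label{lem:kernel}
At every point of $\mathcal M$ the linearization of \eqref{eq:gauss} with respect to $(v,c)$ is injective.
\end{lemma}

\begin{proof}
Let $(\dot v,\dot c)$ be in the kernel. We integrate it to a deformation of $f|_S$ which preserves the boundary.

Let $\mathcal F=(f,e_1,e_2,N)$ be the orthonormal frame adapted to the coordinate $w$. Identify bivectors with skew matrices by $(a\wedge b)x=\langle a,x\rangle b-\langle b,x\rangle a$. Then
\[d\mathcal F\,\mathcal F^{-1}=f\wedge df+{*du}\;e_1\wedge e_2+N\wedge dN .\]
In the frame $\mathcal F$ the first term is $e^u$ times a constant form, and the last is $ce^{-u}$ times a constant form. Let $\dot\omega$ be the variation of $\omega=\mathcal F^{-1}d\mathcal F$ given by $(\dot v,\dot c)$. The linearized Gauss equation says that $\mathcal F\dot\omega\mathcal F^{-1}$ is closed. So there is a map $\Omega\colon S\setminus\Lambda\to\mathfrak{so}(4)$ with
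\[d\Omega=\mathcal F\dot\omega\mathcal F^{-1}=\dot v\,f\wedge df+{*d\dot v}\;e_1\wedge e_2+(\dot c/c-\dot v)\,N\wedge dN .\]
The gradient bound in \eqref{eq:corner} holds for $\dot v$ for the same reason as for $v$. Hence $\Omega$ extends continuously to $S$.

Consider the edge from $P_j$ to $Q_k$, with arclength $ds$. There $*d\dot v=0$ by symmetry, $f\wedge df=P_j\wedge Q_k\,ds$, and $N\wedge dN$ is a multiple of the Hodge dual $\star(P_j\wedge Q_k)$. The linearized length condition is $\int\dot v\,ds=0$. So the increment of $\Omega$ along the edge is a multiple of $\star(P_j\wedge Q_k)$. These four bivectors are linearly independent and the increments around $\partial S$ add up to zero, so each increment vanishes. We may thus assume that $\Omega=0$ at all vertices. Then $X=\Omega f$ vanishes at the vertices and is tangent to the edges.

By construction the deformation $X$ changes $I$ by $2\dot vI$ and $II$ by $\dot c\operatorname{Re}(dw^2)$. It preserves minimality to first order, so $\phi=\langle X,N\rangle$ is a bounded Jacobi field. By Lemma \ref{lem:unique} the quotient $\sigma=\phi/\phi_0$ is smooth away from the vertices and vanishes on the open edges. It solves $\operatorname{div}(\phi_0^2\nabla\sigma)=0$. As in \cite{BCN}, we test with $\psi^2\sigma$, where $\psi$ vanishes near the vertices, and obtain
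\[\int_S\psi^2\phi_0^2|\nabla\sigma|^2\leq4\int_S\phi^2|\nabla\psi|^2 .\]
For logarithmic cut-off functions $\psi\to1$ the right side tends to zero. Hence $\sigma$ is constant, and so $\phi=0$.

Therefore $X=df(Y)$ for a conformal vector field $Y$, that is, for a holomorphic function. Since $|Y|=e^{-u}|X|$, it is continuous on $S$ and vanishes at the vertices. It is tangent to the edges, so $\operatorname{Re}(Y^2)=0$ on $\partial S$. Thus $Y=0$. This gives $\dot v=0$, and then $\dot c=0$ by the linearized equation.
\end{proof}

Real analyticity at $t=\tfrac14$ will always mean that there is an analytic extension to slightly larger $t$.

\begin{theorem}\label{thm:analytic}
There is a family $(v_t,c_t)$, $t\in(0,\tfrac14]$, of admissible solutions of \eqref{eq:gauss} which ends at the Clifford solution. For $t_0$ and $p$ as in \eqref{eq:p} it is a real analytic map $[t_0,\tfrac14]\to W^{2,p}\times\R$.
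\end{theorem}

\begin{proof}
Near $[t_0,\tfrac14]$ the functions $e^{\pm2(1-4t)G}\in L^p$ depend analytically on $t$, and so does $e^{-(1-4t)G}\in L^1(\partial S)$. Since $W^{2,p}\subset C^0$, the left sides of \eqref{eq:gauss} define a real analytic map $\R\times W^{2,p}\times\R\to L^p\times\R$ on symmetric functions. Its derivative in $(v,c)$ is a compact perturbation of the isomorphism $(\dot v,\dot c)\mapsto(\Delta\dot v-\dot v,\dot c)$. By Lemma \ref{lem:kernel} it is invertible along $\mathcal M$.

By the implicit function theorem and the openness of admissibility, the projection $\mathcal M\to[t_0,\tfrac14]$ is a local homeomorphism with analytic local inverses. By Lemma \ref{lem:compact} it is a covering. Take the section through the Clifford solution. By uniqueness of lifts, the sections for different $t_0$ and $p$ agree.
\end{proof}

From now on $u$, $c$ and $f$ belong to this family.

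\section{The associated family and its holomorphic structures}\label{sec:family}

We write $\alpha.B=B^{-1}\alpha B+B^{-1}dB$ for the gauge action, and put
\[D=\begin{pmatrix}i&0\\0&-i\end{pmatrix},\qquad C=\begin{pmatrix}0&i\\i&0\end{pmatrix}.\]
The associated family \cite{Hitchin,Bobenko} of $f$ is $d+\alpha$, where
\begin{equation}\label{eq:alpha}
\alpha=\frac12\begin{pmatrix}u_w&\lambda^{-1}e^u\\-ice^{-u}&-u_w\end{pmatrix}dw-\frac12\begin{pmatrix}u_{\bar w}&ice^{-u}\\\lambda e^u&-u_{\bar w}\end{pmatrix}d\bar w .
\end{equation}
It is flat by the Gauss equation, and unitary for $|\lambda|=1$. Let $F=F(\lambda)$ solve $dF=F\alpha$ on the universal cover of $\C\setminus\Lambda$, with $F=\mathrm{Id}$ at a base point. Differentiation shows that $F(1)F(-1)^{-1}\in\mathrm{SU}(2)=\S^3$ has unit normal $F(1)DF(-1)^{-1}$ and the fundamental forms \eqref{eq:forms}. So, up to isometry,
\begin{equation}\label{eq:sym}
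f=F(1)F(-1)^{-1}.
\end{equation}

\subsection{Passing to the 4-punctured sphere}
Let $p_1,\dots,p_4$ be the roots of $z^4+1$, and set
\[\Sigma=\C P^1\setminus\{p_1,\dots,p_4\},\qquad\delta(z)=-z,\qquad\tau(z)=1/z .\]
The $p_k$ have cross-ratio $-1$. So there is an even elliptic function $z(w)$ of degree two on the square torus $\C/2\Lambda$ whose branch values are $z(\Lambda)=\{p_1,\dots,p_4\}$. Its derivative $y=dz/dw$ satisfies $y^2=\const\cdot(z^4+1)$. The translations by $\Lambda$ induce the M\"obius transformations which interchange the $p_k$ in pairs, namely $\delta$, $\tau$ and $\delta\tau$. Hence $u$ descends to a function on $\Sigma$ which is invariant under $\delta$ and $\tau$.

The function $\rho=e^u|y|$ of $z$ therefore satisfies $\delta^*\rho=\rho$ and $\tau^*\rho=|z|^{-2}\rho$. Near a puncture
\begin{equation}\label{eq:rho}
\log\rho-2t\log|z-p_k|\in C^0\cap W^{1,2},
\end{equation}
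because this difference is $v$ plus a smooth function of $w$, and the Dirichlet integral is conformally invariant.

Gauging \eqref{eq:alpha} by $B_0=\diag\bigl((ye^u)^{1/2},(ye^u)^{-1/2}\bigr)$ gives a form which is single-valued in $z$:
\begin{equation}\label{eq:beta}
\beta=\alpha.B_0=\begin{pmatrix}\partial_z\log\rho&\frac1{2\lambda y^2}\\[2pt]-\frac{ic}2&-\partial_z\log\rho\end{pmatrix}dz-\begin{pmatrix}0&b_1\\\lambda b_2&0\end{pmatrix}d\bar z ,
\end{equation}
where
\[b_1=\frac{ic}{2\rho^2}=O(|z-p_k|^{-4t}),\qquad b_2=\frac{\rho^2}{2\bar y^2}=O(|z-p_k|^{4t-1}).\]
From $\tau^*(y^2)=z^{-4}y^2$ and the rules for $\rho$ we read off
\begin{equation}\label{eq:symbeta}
\delta^*\beta=\beta.D,\qquad\tau^*\beta=\beta.m,\qquad m=\diag(i/z,-iz).
\end{equation}

We regard sections of $\mathcal O(n)$ as functions $h$ on $\C$ for which $z^{-n}h$ is regular at $\infty$. Put
\[V=\mathcal O(-1)\oplus\mathcal O(1),\qquad V(-1)=\mathcal O(-2)\oplus\mathcal O .\]
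By \eqref{eq:symbeta}, $d+\beta$ is a smooth connection on $V$ over all of $\Sigma$, including $z=\infty$. It commutes with the maps
\[\hat\delta\chi=D\,\delta^*\chi,\qquad\hat\tau\chi=m\,\tau^*\chi\]
on sections of $V$. They satisfy $\hat\delta^2=\hat\tau^2=-1$ and $\hat\delta\hat\tau=-\hat\tau\hat\delta$.

\subsection{A family of Fredholm operators}
The $(0,1)$-part of $d+\beta$ is
\[\dbar_t^\lambda\chi=(\partial_{\bar z}\chi_1-b_1\chi_2,\ \partial_{\bar z}\chi_2-\lambda b_2\chi_1)\,d\bar z .\]
It is defined for all $\lambda\in\C$, on $V$ and on $V(-1)$. At $t=\tfrac14$ the coefficient $b_1$ just fails to be square integrable, so we use different exponents for the two components. Given $t_0$, choose $0<\nu<t_0/2$, put $\tfrac1q=\tfrac12+\nu$ and $\tfrac1{q'}=\tfrac12-\nu$, and consider
\[\dbar_t^\lambda\colon W^{1,q}\oplus W^{1,q'}\to L^q\oplus L^{q'}\]
on sections over the compact surface $\C P^1$.

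For $t$ near $[t_0,\tfrac14]$ we have $b_1\in L^q$ and $b_2\in L^{2/(1-6\nu)}$, with analytic dependence on $t$ by Theorem \ref{thm:analytic}. The embeddings $W^{1,q'}\subset C^0$ and $W^{1,q}\subset L^{1/(2\nu)}$ are compact. By H\"older's inequality $\dbar_t^\lambda$ is a compact perturbation of the standard operator $\dbar$, and it is analytic in $(t,\lambda)$. In particular it is Fredholm, of index $0$ on $V(-1)$.

We call the elements of its kernel \emph{holomorphic sections}. They are smooth on $\Sigma$. For $t\leq\tfrac14$ they do not depend on $\nu$, since boundedness of $\chi_2$ gives $\chi_1\in W^{1,q}$ for every $q<2$. For $t<\tfrac14$ the coefficient $b_1$ is integrable to a power greater than $2$. In that case holomorphic sections are H\"older continuous and have square integrable derivatives.

\subsection{Exceptional spectral values}
Call $\lambda\in\C$ \emph{exceptional} for $t$ if $\dbar_t^\lambda$ has a non-trivial kernel on $V(-1)$.

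\begin{lemma}\label{lem:exceptional}
The value $\lambda$ is not exceptional in each of the following cases:
\begin{enumerate}
\item[(i)] $\lambda=0$;
\item[(ii)] $t=\tfrac14$ and $0<|\lambda|<2$;
\item[(iii)] $t<\tfrac14$ and $\bigl|1-|\lambda|^2\bigr|\leq\tfrac1{4t}-1$, in particular $|\lambda|=1$.
\end{enumerate}
\end{lemma}

Case (i) expresses the known fact that the Hopf differential defines a non-split extension, see \cite{He,BHS}.

\begin{proof}
Let $\chi$ be a holomorphic section of $V(-1)$.

(i) The function $\chi_2$ is constant, and $\chi_1dz$ is a $1$-form on $\C P^1$. Stokes' theorem gives $\chi_2\int_\C b_1=0$. As $b_1/i>0$, we get $\chi_2=0$. Then $\chi_1dz$ is holomorphic and vanishes as well.

In the other two cases we return to the torus and consider
\[s=y^{1/2}B_0\chi=(e^{u/2}y\chi_1,\ e^{-u/2}\chi_2).\]
Since $y\chi_1$ is regular at the poles of $z$, this is a smooth map $(\C\setminus\Lambda)/2\Lambda\to\C^2$. It satisfies $\dbar s+\alpha^{0,1}s=0$.

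(ii) For the Clifford solution this system reads
\[\partial_{\bar w}s_1=\tfrac i2\sqrt c\,s_2,\qquad\partial_{\bar w}s_2=\tfrac\lambda2\sqrt c\,s_1,\qquad c=\pi^2/2.\]
As $s\in L^2$, it holds weakly across $\Lambda$. On the Fourier mode $e^{i\pi\operatorname{Re}(\bar nw)}$, $n\in\Lambda$, the operator $\partial_{\bar w}$ acts by $i\pi n/2$. So this mode can occur in $s$ only if $\lambda=2in^2$. For $0<|\lambda|<2$ we conclude that $s=0$.

(iii) Now $\chi$ is bounded, so $|s|^2=O(|w-w_0|^{1-4t})$ at every $w_0\in\Lambda$. If $|\lambda|=1$, then $d+\alpha$ is flat and unitary, so $|s|^2$ is subharmonic. It tends to zero at $\Lambda$, and the maximum principle gives $s=0$.

For general $\lambda$ put $\mu=\bigl|1-|\lambda|^2\bigr|$. Replacing $\lambda^{-1}$ by $\bar\lambda$ in \eqref{eq:alpha} gives a unitary connection $\nabla$ with $\nabla_{\bar w}s=0$. By the Gauss equation
\[[\nabla_w,\nabla_{\bar w}]=\tfrac14(1-|\lambda|^2)e^{2u}\diag(1,-1).\]
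Hence $\Delta\log|s|^2\geq-\mu e^{2u}$ wherever $s\neq0$. Let $\vartheta=\mu a(t)/\pi$, so that $\vartheta<1-4t$ by \eqref{eq:area}. By \eqref{eq:mass} there is a continuous function $h$ on $\C/\Lambda$ with $\Delta h=\mu e^{2u}-2\pi\vartheta$. Then $\log|s|^2+h-\vartheta G$ is subharmonic off $\Lambda$ and tends to $-\infty$ at $\Lambda$. Again $s=0$.
\end{proof}

By (i), $\dbar_t^0$ is invertible on $V(-1)$, and we can write
\[\dbar_t^\lambda=\dbar_t^0\,(1-\lambda L_t),\qquad L_t\chi=(\dbar_t^0)^{-1}\bigl((0,b_2\chi_1)\,d\bar z\bigr).\]
The operator $L_t$ is compact, and $\lambda$ is exceptional if and only if $1/\lambda$ is an eigenvalue. Let $r(t)$ be the spectral radius of $L_t$. It does not depend on $\nu$.

\begin{proposition}\label{pro:radius}
The function $r$ is continuous on $(0,\tfrac14]$. It satisfies $r(t)<2\sqrt t$ and $\sup r<1$.
\end{proposition}

\begin{proof}
The family $L_t$ is norm continuous, and the spectral radius is continuous on compact operators \cite[Chapter IV, Section 3]{Kato}. By Lemma \ref{lem:exceptional} we have $r(\tfrac14)\leq\tfrac12$, and $r(t)\neq1$ for $t<\tfrac14$. Hence $r<1$ everywhere. Case (iii) also excludes $1\leq|\lambda|\leq1/(2\sqrt t)$, so $r(t)<2\sqrt t$. In particular $r(t)\to0$ as $t\to0$, and $\sup r<1$ follows by continuity.
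\end{proof}

\begin{remark}
For $t\leq\tfrac18$, that is for genus $g\geq3$, case (iii) alone covers the closed unit disc.
\end{remark}

\section{Construction of the Fuchsian DPW potentials}\label{sec:potential}

\begin{definition}
A \emph{DPW potential} on $\Sigma$ is a family $\eta$ of holomorphic $\mathfrak{sl}(2,\C)$-valued $1$-forms such that $\lambda\eta$ is holomorphic in $\lambda$ on a neighbourhood of the closed unit disc, and is nilpotent and nowhere zero at $\lambda=0$. It is \emph{Fuchsian} if it has simple poles at $p_1,\dots,p_4$.
\end{definition}

The surface is recovered as follows \cite{DPW,HHT}. Take an $\mathrm{SL}(2,\C)$-valued solution of $d\Phi=\Phi\eta$ on the universal cover of $\Sigma$ which is analytic in $\lambda\in\S^1$ and has unitary monodromy. Factorize it as $\Phi=FB$, where $F$ is unitary on $\S^1$ and $B$ extends holomorphically to the unit disc. Then apply \eqref{eq:sym}. The factorization is unique up to a unitary factor independent of $\lambda$, which cancels in \eqref{eq:sym}.

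\begin{theorem}[Heller--Heller {\cite[Theorem 3]{HH}}]\label{thm:main}
There are $\epsilon>0$ and Fuchsian DPW potentials
\[\eta_t=\sum_{k=1}^4A_k^t(\lambda)\frac{dz}{z-p_k},\qquad t\in(0,\tfrac14],\]
on $\Sigma$ such that:
\begin{itemize}
\item $\lambda A_k^t(\lambda)$ is holomorphic in $|\lambda|<1+\epsilon$ and jointly real analytic in $(t,\lambda)$;
\item every residue $A_k^t(\lambda)$ has eigenvalues $\pm t$;
\item for $|\lambda|=1$ the monodromy of $\eta_t$ is unitarizable;
\item $\delta^*\eta_t=D^{-1}\eta_tD$ and $\tau^*\eta_t=C^{-1}\eta_tC$.
\end{itemize}
The minimal surface of $\eta_t$ is the analytic continuation of the Plateau solution $f_t$ for $\Gamma_t$. For $t=\tfrac1{2g+2}$, $g\geq1$, it is the Lawson surface $\xi_{1,g}$.
\end{theorem}

\begin{proof}
We construct $\eta_t$ on the simply connected set
\[\mathcal U=\{(t,\lambda)\in(0,\tfrac14]\times\C\mid r(t)\,|\lambda|<1\},\]
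which contains no exceptional value. By Proposition \ref{pro:radius} it contains $(0,\tfrac14]\times\{|\lambda|<1+\epsilon\}$ for some $\epsilon>0$.

\medskip
{\bf Step 1: A symmetric holomorphic frame.} For $(t,\lambda)\in\mathcal U$, a non-zero holomorphic section of $V$ has no zero $z_0\in\Sigma$. Otherwise division by $z-z_0$ would give a non-zero holomorphic section of $V(-1)$. (For $z_0=\infty$ no division is needed.)

The $(-i)$-eigenspace of $\hat\delta$ consists of the sections of $V$ with $\chi_1$ odd and $\chi_2$ even. Consider the operator
\[\chi\mapsto\bigl(\dbar_t^\lambda\chi,\ \chi_2(0)\bigr)\]
from this eigenspace to the product of the corresponding eigenspace of $(0,1)$-forms with $\C$. With $\dbar$ in place of $\dbar_t^\lambda$ it is bijective, because $\dbar$ is onto on $V$ with kernel spanned by $(0,1)$ and $(0,z)$. So it has index $0$. It is injective, since an element of its kernel vanishes at $z=0$. Hence it is invertible. The unique solution of
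\[\dbar_t^\lambda\chi=0,\qquad\hat\delta\chi=-i\chi,\qquad\chi_2(0)=1\]
is therefore analytic in $(t,\lambda)$ and holomorphic in $\lambda$.

Let $\Psi$ be the matrix with columns $-i\hat\tau\chi$ and $\chi$. The relations between $\hat\delta$ and $\hat\tau$ give
\begin{equation}\label{eq:symPsi}
D\,\delta^*\Psi=\Psi D,\qquad m\,\tau^*\Psi=\Psi C .
\end{equation}
The columns are non-zero holomorphic sections in different eigenspaces of $\hat\delta$. So no non-trivial linear combination of them has a zero, and $\Psi$ is a frame of $V$ over $\Sigma$. Since $\beta$ is trace-free, $\det\Psi$ is holomorphic on $\Sigma$. It is square integrable, hence constant in $z$. Dividing $\Psi$ by a square root of this function on $\mathcal U$, we may assume $\det\Psi=1$.

\medskip
{\bf Step 2: The potential.} Define
\[\eta_t=\beta.\Psi=\Psi^{-1}\beta^{1,0}\Psi+\Psi^{-1}\partial\Psi .\]
This form is trace-free, flat and of type $(1,0)$, so it is holomorphic on $\Sigma$. Its symmetries follow from \eqref{eq:symbeta} and \eqref{eq:symPsi}.

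Locally on $\Sigma$, the factors $\Psi^{\pm1}\in L^4$, $\partial\Psi\in L^{4/3}$ and $\lambda\beta\in L^2$ are analytic in $(t,\lambda)\in\mathcal U$ and holomorphic in $\lambda$. So the same holds for $\lambda\eta_t$ in $L^1_{\mathrm{loc}}(\Sigma)$, and then locally uniformly by Cauchy's formula. At $\lambda=0$ we have
\[\lambda\eta_t=\Psi^{-1}\begin{pmatrix}0&1\\0&0\end{pmatrix}\Psi\,\frac{dz}{2y^2}.\]
This is nilpotent and has no zero on $\Sigma$; at $z=\infty$ use the $\tau$-symmetry. Thus $\eta_t$ is a DPW potential.

Let $A_k^t=\tfrac1{2\pi i}\oint\eta_t$, integrated along a small circle around $p_k$. Then $\lambda A_k^t$ is analytic on $\mathcal U$. Suppose first that $t<\tfrac14$. By \eqref{eq:rho} and \eqref{eq:beta}, near $p_k$
\[\beta^{1,0}-J_k\frac{dz}{z-p_k}\in L^2\qquad\text{for a constant matrix }J_k=\begin{pmatrix}t&*\\0&-t\end{pmatrix}.\]
Moreover $\Psi$ is H\"older continuous, $\det\Psi=1$ and $\partial\Psi\in L^2$. Hence
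\[\eta_t-\Psi(p_k)^{-1}J_k\Psi(p_k)\frac{dz}{z-p_k}\]
is holomorphic and square integrable on a punctured disc, so it extends across $p_k$. As $\eta_t$ is holomorphic on $\Sigma$, we conclude that
\[\eta_t=\sum_{k=1}^4A_k^t\frac{dz}{z-p_k},\qquad\det A_k^t=-t^2 .\]
Both identities extend to $t=\tfrac14$ by continuity.

\medskip
{\bf Step 3: The surface.} The universal cover of $\Sigma$ is that of $\C\setminus\Lambda$. There $y^{1/2}$ is single-valued, and its only poles are simple poles at those of $z$. So $B=B_0\Psi$ is a smooth $\mathrm{SL}(2,\C)$-valued map, holomorphic in $|\lambda|<1+\epsilon$, with $\eta_t=\alpha.B$. With the frame $F$ of Section \ref{sec:family}, the product $\Phi=FB$ solves $d\Phi=\Phi\eta_t$. For $|\lambda|=1$ the matrix
\[\Phi^*\Phi=B^*B=\Psi^*\diag(\rho,\rho^{-1})\Psi\]
is single-valued on $\Sigma$, so the monodromy of $\Phi$ is unitary.

Finally, $\Phi=FB$ is the factorization used to recover the surface. By \eqref{eq:sym} the surface of $\eta_t$ is the real analytic immersion $f$, and by Theorem \ref{thm:analytic} its restriction to $S$ is the Plateau solution $f_t$. For $t=\tfrac1{2g+2}$ the polygon $\Gamma_t$ has angles $\tfrac\pi{g+1}$ and $\tfrac\pi2$, and the continuation of $f_t$ is $\xi_{1,g}$ by definition \cite{Lawson}.
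\end{proof}

\begin{remark}
The surface does not depend on the choice of $\Phi$. Let $H(\lambda)\Phi$ be another solution with unitary monodromy. For $|\lambda|=1$ the matrix $H^*H$ commutes with the monodromy of $\Phi$. So $\Phi^{-1}H^*H\Phi$ is single-valued and holomorphic on $\Sigma$. It is $O(|z-p_k|^{-2t})$ at the punctures, hence constant, and therefore commutes with all $A_k^t$. If $H^*H\neq\mathrm{Id}$ on an arc of $\S^1$, then the $A_k^t$ commute with each other on this arc, and thus for all $\lambda$. At $\lambda=0$ the form $\lambda\eta_t$ is then a multiple of a constant nilpotent matrix. Its kernel would be a common eigenline of $C$ and $D$, and there is none. So $H$ is unitary, and it changes $f$ by an isometry.
\end{remark}

\begin{remark}
By Proposition \ref{pro:radius} the set $\mathcal U$ contains all $(t,\lambda)$ with $|\lambda|\leq1/(2\sqrt t)$. The potential of $\xi_{1,g}$ is therefore holomorphic for $0<|\lambda|\leq\sqrt{(g+1)/2}$.
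\end{remark}

\begin{thebibliography}{99}

\bibitem{BCN} H. Berestycki, L. Caffarelli, L. Nirenberg, {\em Further qualitative properties for elliptic equations in unbounded domains}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 25 (1997), 69--94.

\bibitem{Bobenko} A. I. Bobenko, {\em All constant mean curvature tori in $\R^3$, $\S^3$, $H^3$ in terms of theta-functions}, Math. Ann. 290 (1991), 209--245.

\bibitem{BHS} A. I. Bobenko, S. Heller, N. Schmitt, {\em Constant mean curvature surfaces based on fundamental quadrilaterals}, arXiv:2102.03153.

\bibitem{BM} H. Brezis, F. Merle, {\em Uniform estimates and blow-up behavior for solutions of $-\Delta u=V(x)e^u$ in two dimensions}, Comm. Partial Differential Equations 16 (1991), 1223--1253.

\bibitem{CHHT} S. Charlton, L. Heller, S. Heller, M. Traizet, {\em Minimal surfaces and alternating multiple zetas}, arXiv:2407.07130.

\bibitem{DPW} J. Dorfmeister, F. Pedit, H. Wu, {\em Weierstrass type representation of harmonic maps into symmetric spaces}, Comm. Anal. Geom. 6 (1998), 633--668.

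\bibitem{Gulliver} R. Gulliver, {\em Regularity of minimizing surfaces of prescribed mean curvature}, Ann. of Math. (2) 97 (1973), 275--305.

\bibitem{HH} L. Heller, S. Heller, {\em Fuchsian DPW potentials for Lawson surfaces}, arXiv:2202.05184.

\bibitem{HH26} L. Heller, S. Heller, {\em Non-algebraicity of the Lawson surfaces $\xi_{k,l}$}, arXiv:2610.16853.

\bibitem{HHS} L. Heller, S. Heller, N. Schmitt, {\em Navigating the space of symmetric CMC surfaces}, J. Differential Geom. 110 (2018), 413--455.

\bibitem{HHT} L. Heller, S. Heller, M. Traizet, {\em Area estimates for high genus Lawson surfaces via DPW}, arXiv:1907.07139.

\bibitem{HHT2} L. Heller, S. Heller, M. Traizet, {\em Complete families of embedded high genus CMC surfaces in the $3$-sphere}, arXiv:2108.10214.

\bibitem{He} S. Heller, {\em Higher genus minimal surfaces in $S^3$ and stable bundles}, arXiv:0903.4836.

\bibitem{Hitchin} N. Hitchin, {\em Harmonic maps from a $2$-torus to the $3$-sphere}, J. Differential Geom. 31 (1990), 627--710.

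\bibitem{KW} N. Kapouleas, D. Wiygul, {\em The index and nullity of the Lawson surfaces $\xi_{g,1}$}, Camb. J. Math. 8 (2020), 363--405.

\bibitem{Kato} T. Kato, {\em Perturbation theory for linear operators}, 2nd ed., Springer, 1976.

\bibitem{Lawson} H. B. Lawson, {\em Complete minimal surfaces in $S^3$}, Ann. of Math. (2) 92 (1970), 335--374.

\bibitem{Manca} B. Manca, {\em DPW potentials for compact symmetric CMC surfaces in $\S^3$}, arXiv:2005.08552.

\bibitem{Morrey} C. B. Morrey, {\em The problem of Plateau on a Riemannian manifold}, Ann. of Math. (2) 49 (1948), 807--851.

\end{thebibliography}
\end{document}
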